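\documentclass[onecolumn,aps,floatfix]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}
\title{Two component Bose-Hubbard model with pair conversion:\\ a rigorous criterion for the Mott insulator of superpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lattice Bose gas in which dipolar collisions convert pairs of atoms from the ground Wannier state to an orbital state is studied in the thermodynamic limit, with no mean field approximation and no cutoff on occupation numbers. At unit filling, small tunneling and weak conversion we prove that the sign of $(J_a+J_b)^2/U_{ab}-2J_a^2/U_a-2J_b^2/U_b$ decides the nature of the resonance. When it is negative, the populations jump at a single magnetic field and the two components are not coherent at any field. When it is positive, and the longitudinal superexchange is ferromagnetic, an arbitrarily weak conversion produces a Mott insulator of superpositions with broken parity. The regime proposed for chromium belongs to the first case, contrary to the earlier prediction. We also find the exact pressure in the limit of fast orbital tunneling, and a condition under which the two components exclude each other there.
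\end{abstract}

\maketitle

\section{Introduction}

Excited orbitals and dipolar forces have greatly enlarged the family of lattice models accessible with cold atoms \cite{Dutta}. Pietraszewicz {\it et al.} \cite{Piet} brought the two together. In their scheme a weak magnetic field makes one collision channel of chromium resonant. Two atoms in the ground Wannier state (component $a$) then turn into two spin-flipped atoms in a $P_x+iP_y$ state (component $b$). From mean field theory and a $2\times4$ cluster they predicted three phases at resonance: a Mott insulator with every atom in a superposition of $a$ and $b$ (M), a superposition of an insulator and an orbital superfluid (MS), and a two component superfluid (S). The same picture is given in the review \cite{Dutta}.

Related systems have been treated perturbatively and numerically. Without conversion, second order perturbation theory gives an XXZ magnet whose anisotropy separates polarized from mixed insulators \cite{KS,DDL,Altman}. Pair conversion turns it into an XYZ magnet \cite{Pinheiro}. Monte Carlo phase diagrams exist for symmetric variants of the model \cite{Parny,Hebert}.

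Rigorous methods have a narrower range. Quantum Pirogov-Sinai theory \cite{BKU} and its degenerate versions \cite{DFFR,KU} need a dominant classical interaction. This can describe very unequal tunnelings, but in general the off-diagonal superexchange is as large as the diagonal one. Stability theorems for frustration-free spin systems with broken symmetry \cite{NSY} concern bounded interactions. Here the interactions are unbounded, and the spin gap, of order $J^2/U$, is much smaller than the tunneling itself.

In this paper we determine, for the full Hamiltonian and in every dimension, a sharp threshold for the existence of the M phase. On one side of it we prove that the phase exists for arbitrarily weak conversion. On the other side, which contains the regime of Ref.~\cite{Piet}, we prove that a first order transition takes its place. The formula for the threshold is the one suggested by perturbation theory \cite{KS,DDL,Altman}. What is new, to our knowledge, is the proof of both phases up to that threshold.

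The proof draws on several known ideas: product ground states of the XYZ magnet at special fields \cite{KTM}, their connection with stochastic dynamics \cite{PE}, exponential dressing of a reference state \cite{KT}, and coarse-grained expansions for diagonally dominant or relatively bounded Hamiltonians \cite{Kennedy,KenTas,Yar}. The step that joins them is a nonunitary change of basis in which the whole bosonic Hamiltonian is diagonally dominant, up to small terms, in both cases.

Section II defines the model and the order parameters. Section III states and proves the results on the phase diagram, and Section IV describes their range of validity.

\section{The model}

We take a periodic hypercubic lattice of $L^d$ sites, $d\ge1$, with $z=2d$ neighbors per site. The Hamiltonian of Ref.~\cite{Piet}, supplemented by a probe field $h$, is
\begin{align}
H&=\sum_i\left[V_i+\epsilon\, n_{a,i}-\mu(n_i-1)-hX_i\right]
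-\sum_{\langle ij\rangle}\left(J_a a_i^\dagger a_j+J_b b_i^\dagger b_j+{\rm h.c.}\right),\label{H}\\
V&=\frac{U_a}{2}a^{\dagger2}a^2+\frac{U_b}{2}b^{\dagger2}b^2+U_{ab}\,n_an_b+D\left(b^{\dagger2}a^2+a^{\dagger2}b^2\right).
\end{align}
Here $n=n_a+n_b$, $X=a^\dagger b+b^\dagger a$, and each bond is counted once. The detuning $\epsilon=E_a-g\mu_BB-E_b$ is controlled by the magnetic field. We assume $J_a,J_b,U_a,U_b,U_{ab}>0$ and $U_aU_b>4D^2$. The lowest two-particle eigenvalue $U_*$ of $V$ is then positive, and $V\ge U_*n(n-1)/2$.

Let $e(\epsilon,\mu,h)$ be the ground state energy per site for $L\to\infty$. It exists by the usual subadditivity argument and is concave. Wherever its derivatives exist, they give the limiting densities in any sequence of ground states. At $h=0$ we write
\begin{equation}
\rho=1-\partial_\mu e,\qquad \rho_a=\partial_\epsilon e,\qquad m=-\partial_he\,\big|_{h=0^+}.
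\end{equation}
A Mott insulator has $\rho=1$ on an interval of $\mu$. The parity $(-1)^{N_b}$ is conserved at $h=0$ and reverses $X$. The M phase is therefore a Mott insulator with $m>0$. The substitution $b\to ib$ changes the sign of $D$ and turns $X$ into the other quadrature, $i(a^\dagger b-b^\dagger a)$.

If $m=0$, there is no long range order of $X$ either \cite{KomaTasaki}. Indeed, put $\mathcal X=\sum_iX_i$ and suppose that ground states $\Psi$ of definite parity obey $\|\mathcal X\Psi\|\ge cL^d$. Since $\langle[\mathcal X,[H,\mathcal X]]\rangle=O(L^d)$, the trial state $(\Psi+\mathcal X\Psi/\|\mathcal X\Psi\|)/\sqrt2$ gives $m\ge c$.

We write $J_a=tj_a$ and $J_b=tj_b$ with fixed $j_a,j_b$. In units of $t^2$, the superexchange energies are
\begin{equation}
w_a=\frac{4j_a^2U_b}{U_aU_b-4D^2},\quad
w_b=\frac{4j_b^2U_a}{U_aU_b-4D^2},\quad
\gamma=\frac{8|D|j_aj_b}{U_aU_b-4D^2},\quad
w_\pm=\frac{(j_a\pm j_b)^2}{U_{ab}}.
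\end{equation}
The decisive combination is $\Delta=w_+-(w_a+w_b)/2$. Its value at $D=0$ is
\begin{equation}
\Delta_0=\frac{(j_a+j_b)^2}{U_{ab}}-\frac{2j_a^2}{U_a}-\frac{2j_b^2}{U_b}.
\end{equation}

\section{Phase diagram of the model}

We begin with small tunneling. The chemical potential is counted from the lower of the two levels. Thus $\mu-\min(\epsilon,0)$ lies in a fixed compact interval $I\subset(0,U_*)$, with $U_*$ evaluated at $D=0$ in part (i) below.

\medskip\noindent
{\bf Theorem 1.} {\it Fix $d$, $U_a$, $U_b$, $U_{ab}$, $j_a$, $j_b$, $I$ and $\eta>0$.

{\rm (i)} Let $\Delta_0<0$. There are $D_1,t_1>0$ such that the following holds for $|D|\le D_1$ and $0<t\le t_1$. For every $\epsilon$ one has $\rho=1$ and $m=0$. There is a detuning $\epsilon_c$, with
\begin{equation}
\left|\epsilon_c-2z\left(\frac{J_a^2}{U_a}-\frac{J_b^2}{U_b}\right)\right|\le\eta t^2,
\label{ec}
\end{equation}
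such that $\rho_a\ge1-\eta$ for $\epsilon<\epsilon_c$ and $\rho_a\le\eta$ for $\epsilon>\epsilon_c$.

{\rm (ii)} Fix $D<0$ and let $\gamma\le\Delta\le2j_aj_b/U_{ab}$. Define
\begin{equation}
\epsilon_\pm=zt^2\left[\frac{w_a-w_b}{2}\pm\sqrt{\Delta^2-\gamma^2}\right],\qquad
m_0=\sqrt{\frac{2\gamma}{\Delta+\gamma}}.
\end{equation}
There are $c_1,t_1>0$ such that $\rho=1$ and $m\ge m_0-\eta$ whenever $0<t\le t_1$ and $\epsilon$ is within $c_1t^2$ of $\epsilon_+$ or $\epsilon_-$.}
\medskip

Part (i) holds for both signs of $D$, so it excludes order in both quadratures. For $D>0$, part (ii) holds in the other quadrature.

The upper bound on $\Delta$ in (ii) says that the longitudinal superexchange is ferromagnetic. It holds near the threshold $\Delta_0=0$, and it holds everywhere if $2U_{ab}\ge\max(U_a,U_b)$. Under the latter condition, part (ii) applies to every sufficiently small $D\ne0$ as soon as $\Delta_0>0$. The sign of $\Delta_0$ therefore decides whether the M phase exists. The bound $m_0$ is of order $|D|^{1/2}$, and it reaches $1$, an equal superposition, when $\Delta=\gamma$.

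In Ref.~\cite{Piet} one has $J_a\ll J_b$, and $U_b$ is the lowest two-particle energy on a site. But $U_{ab}\ge U_b$ together with $J_a<(\sqrt2-1)J_b$ already gives $\Delta_0<0$. For weak conversion and small tunneling, that regime has a first order transition and no M phase.

We prove the two parts together, in four steps. The constants $C$ and $c$ may change from line to line. They do not depend on $t$, on $L$, or on the auxiliary parameters $\delta$ and $\ell$ introduced below.

\subsection{Superexchange in an adapted basis}

We first choose a reference point. In case (i) let $D^0=0$ and $\epsilon^0=2z(J_a^2/U_a-J_b^2/U_b)$. In case (ii) let $D^0=D$, and let $\epsilon^0$ be $\epsilon_+$ or $\epsilon_-$. From now on $V^0$, $U_*$, the $w$'s, $\gamma$ and $\Delta$ refer to $D^0$.

For a bond $\alpha=\langle ij\rangle$, let $tT_\alpha$ be its hopping term in (\ref{H}), and let $P_\alpha$ project on $n_i=n_j=1$. Define
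\begin{equation}
S_\alpha=-t\,(V_i^0+V_j^0)^{-1}T_\alpha P_\alpha .
\end{equation}
The inverse acts on states with occupations $(2,0)$ or $(0,2)$. On a doubly occupied site, $V^0$ equals $U_{ab}$ on the mixed state and has the matrix $\left(\begin{smallmatrix}U_a&2D^0\\2D^0&U_b\end{smallmatrix}\right)$ on the other two states. Hence $t^{-1}P_\alpha T_\alpha S_\alpha$ equals $-\left(\begin{smallmatrix}w_a&\gamma\\ \gamma&w_b\end{smallmatrix}\right)$ on $|aa\rangle,|bb\rangle$, and equals $-w_\pm$ on $|ab\rangle\pm|ba\rangle$. Put
\begin{equation}
k_\alpha=t^{-1}P_\alpha T_\alpha S_\alpha+\left[\frac{\epsilon^0}{zt^2}(n_{a,i}+n_{a,j})-E\right]P_\alpha ,
\label{k}
\end{equation}
where the constant $E$ makes the lowest eigenvalue on the range of $P_\alpha$ zero.

We claim that there is a one-particle basis $|+\rangle,|-\rangle$ in which $k|{+}{+}\rangle=k|{-}{-}\rangle=0$ and
\begin{equation}
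k|{\pm}{\mp}\rangle=k_0|{\pm}{\mp}\rangle-k_1|{\mp}{\pm}\rangle-k_2\left(|{+}{+}\rangle+|{-}{-}\rangle\right),
\qquad k_0>|k_1|+2|k_2|.
\label{dom}
\end{equation}
In case (i) take $|+\rangle=|a\rangle$ and $|-\rangle=|b\rangle$. Then $k_2=0$, $k_1=2j_aj_b/U_{ab}$ and $k_0-k_1=-\Delta_0>0$.

In case (ii) let $u=\pm\sqrt{\Delta^2-\gamma^2}$, with the sign used in $\epsilon^0$. The operator $k$ vanishes on $|ab\rangle+|ba\rangle$ and equals $4j_aj_b/U_{ab}$ on $|ab\rangle-|ba\rangle$. On $|aa\rangle,|bb\rangle$ it is $\left(\begin{smallmatrix}\Delta+u&-\gamma\\-\gamma&\Delta-u\end{smallmatrix}\right)$, with eigenvalues $0$ and $2\Delta$. It therefore annihilates $|{+}{+}\rangle$ and $|{-}{-}\rangle$ for the factorizing states \cite{KTM}
\begin{equation}
|\pm\rangle=\cos\theta\,|a\rangle\pm\sin\theta\,|b\rangle,\qquad \tan^2\theta=\frac{\Delta+u}{\gamma},\qquad 0<\theta<\frac\pi2 .
\end{equation}
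Their overlap is $o=\cos2\theta$, and $\langle+|X|+\rangle=\sin2\theta=m_0$.

Acting with $k$ on $|{+}{-}\rangle\mp|{-}{+}\rangle$ gives $k_0+k_1=4j_aj_b/U_{ab}$ and $k_0-k_1=2\Delta$. So $k_1\ge0$ by hypothesis. The identity $\langle{+}{+}|k=0$ gives $k_2=2\Delta\, o/(1+o^2)$. Consequently
\begin{equation}
k_0-|k_1|-2|k_2|=2\Delta\,\frac{(1-|o|)^2}{1+o^2}>0,
\end{equation}
which proves (\ref{dom}).

\subsection{Elimination of virtual pairs}

Let $\delta$ be small, $t\le\delta^2$, and $\lambda=t/\delta\le\delta$. We complete $|\pm\rangle$ to a single site basis. For $n\neq1$ we take real orthonormal eigenvectors of $V^0$ with definite parity, multiplied by $\lambda^{-|n-1|/2}$. In case (i) these eigenvectors are the occupation number states.

Product basis vectors are called configurations $\xi$. For an operator $O$ we write $O|\xi\rangle=\sum_{\xi'}O(\xi',\xi)|\xi'\rangle$ and $\|O\|_\xi=\sum_{\xi'}|O(\xi',\xi)|$. Let $\mathcal N_i$ be the cube of $5^d$ sites centered at $i$, and let $Q_i=\sum_{j\in\mathcal N_i}(n_j-1)^2$. We call the site $i$ {\it calm} if $\xi$ is identically $+$ or identically $-$ on $\mathcal N_i$, and {\it rough} otherwise. Finally let $S=\sum_\alpha S_\alpha$.

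\medskip\noindent
{\bf Lemma 1.} {\it Let $\mu$ lie in a compact subinterval of $(0,U_*)$. There are $C,\kappa>0$ such that the following holds for all small $\delta$. Suppose that $t\le\delta^2$, $|D-D^0|\le\delta^2$ and $|h|\le\delta t^2$, where $h$ may be complex. In case {\rm (ii)} suppose also that $|\epsilon-\epsilon^0|\le\delta t^2$. Then
\begin{equation}
t^{-2}e^{-S}He^{S}=dEL^d+\sum_iK_i+t^{-2}(\epsilon-\epsilon^0)N_a,
\label{sim}
\end{equation}
where the last term is present only in case {\rm (i)}. The $K_i$ are translates of one operator, act in $\mathcal N_i$, conserve the particle number, and satisfy}
\begin{align}
\|K_i\|_\xi&\le C\delta&&\text{if $i$ is calm},\label{calm}\\
{\rm Re}\,K_i(\xi,\xi)&\ge(1+\kappa)\sum_{\xi'\ne\xi}|K_i(\xi',\xi)|+\kappa(1+Q_i)&&\text{if $i$ is rough}.\label{rough}
\end{align}

\noindent{\it Proof.}
Both $S_\alpha$ and $T_\alpha P_\alpha$ require single occupation at the two ends of $\alpha$ and destroy it at both. A product of two such operators vanishes if their bonds share a site. Thus the $S_\alpha$ commute and $e^{\pm S}=\prod_\alpha(1\pm S_\alpha)$. When a local operator is conjugated by $e^S$, only the bonds touching it contribute.

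Let $H^0_i=V_i^0-\mu(n_i-1)$. Since $[\sum_iH_i^0,S_\alpha]=-tT_\alpha P_\alpha$, and the higher commutators vanish,
\begin{equation}
e^{-S}\sum_iH^0_i\,e^S=\sum_iH_i^0-t\sum_\alpha T_\alpha P_\alpha .
\end{equation}
In case (i), $S$ also commutes with $N_a$. Let $Z_i=V_i-V_i^0-hX_i$, with $(\epsilon-\epsilon^0)n_{a,i}$ added in case (ii). Define
\begin{equation}
R_i=e^{-S}Z_ie^S+\sum_{\alpha}\left\{e^{-S}\left[tT_\alpha+\frac{\epsilon^0}{z}(n_{a,i}+n_{a,j})\right]e^S-tT_\alpha P_\alpha-t^2(k_\alpha+E)\right\},
\end{equation}
where $\alpha=\langle ij\rangle$ runs over the $d$ bonds leaving $i$ in the positive directions. Then (\ref{sim}) holds exactly with
\begin{equation}
K_i=t^{-2}\Big(5^{-d}\sum_{j\in\mathcal N_i}H_j^0+R_i\Big)+\frac{1}{4\cdot5^{d-1}}\sum_{\alpha\subset\mathcal N_i}k_\alpha .
\label{Ki}
\end{equation}

We show that
\begin{equation}
\|R_i\|_\xi\le C\delta\,(t^2+Q_i).
\label{R}
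\end{equation}
The $n$-particle space of a site has dimension $n+1$. Before the rescaling by $\lambda$, a creation or annihilation operator therefore has column sums at most $C(n+1)$. The rescaling multiplies a matrix element by $\lambda^{r/2}$, where $r$ is the increase of $\sum_j|n_j-1|$. It follows that
\begin{equation}
\|S_\alpha\|_\xi\le Ct\lambda,\qquad \|T_\alpha\|_\xi\le C\lambda^{-1}(1+Q_i),\qquad \|Z_i\|_\xi\le C\left(t^2+|D-D^0|\right)(1+Q_i).
\end{equation}
Each term of $R_i$ contains a bounded number of factors $S_{\alpha'}$, and each factor changes occupations by at most one. For $Q_i\ge1$ we obtain $\|R_i\|_\xi\le C(t/\lambda+t^2+|D-D^0|)Q_i\le C\delta Q_i$.

For $Q_i=0$ the contributions are the following.
\begin{enumerate}
\item The term $tT_\alpha$ cancels $tT_\alpha P_\alpha$.
\item Among the hopping terms with one factor $S_{\alpha'}$, only $tP_\alpha T_\alpha S_\alpha$ ends with all sites singly occupied. Together with the undressed $\epsilon^0$ term it cancels $t^2(k_\alpha+E)$, by (\ref{k}). The others have $r\ge2$ and contribute at most $Ct^2\lambda$.
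\item Hopping terms with two or more factors $S_{\alpha'}$ have $r\ge0$ and contribute at most $Ct^3$.
\item The undressed $Z_i$ contributes at most $C\delta t^2$, because $V_i-V_i^0$ vanishes for $n_i=1$.
\item Terms with $Z_i$ or $\epsilon^0$ and at least one factor $S_{\alpha'}$ contribute at most $C(t^2+|D-D^0|)t\lambda$.
\end{enumerate}
All of these are bounded by $C\delta t^2$, which proves (\ref{R}).

At a calm site only $R_i$ acts in (\ref{Ki}), so (\ref{calm}) follows. At a rough site, either $Q_i\ge1$ or $\mathcal N_i$ contains a bond with opposite signs. The operator $H_j^0$ is diagonal, with entries at least $c(n_j-1)^2$, because $0<\mu<U_*$. The operator $k_\alpha$ acts only on bonds with opposite signs, and there it obeys the strict inequality (\ref{dom}). The first and last terms of (\ref{Ki}) thus satisfy (\ref{rough}) for small $\kappa$, with a surplus $c(1+t^{-2}Q_i)$. By (\ref{R}) this surplus absorbs $t^{-2}R_i$ when $\delta$ is small. \hfill$\square$

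\subsection{Contours in space and time}

Let $\ell$ be a large multiple of $4$ and let $L=M\ell$. We study
\begin{equation}
Z_M={\rm Tr}\,\exp\left[-L\left(t^{-2}H-dEL^d\right)\right].
\end{equation}
If $E_0$ is the ground state energy, then $0\le\ln{\rm Tr}\,e^{-L(H-E_0)/t^2}\le\ln{\rm Tr}\,e^{-(H-E_0)/t^2}=O(L^d)$. Therefore
\begin{equation}
e=dEt^2-t^2\ell^{-(d+1)}\lim_{M\to\infty}M^{-(d+1)}\ln Z_M .
\label{eZ}
\end{equation}
We use the variables $y=h/(\delta t^2)$ and $x=\ell^{d+1}(\epsilon-\epsilon^0)/t^2$, except that we set $x=0$ in case (ii).

Each sector of fixed particle number is finite dimensional, so we may replace $H$ in the trace by $e^{-S}He^S$. The Dyson series writes $Z_M$ as a sum over periodic, piecewise constant histories $\xi(s)$, $0\le s\le L$. A jump $\xi\to\xi'$ carries a site label $i$ and has the weight $-K_i(\xi',\xi)$. Between jumps the weight decays at the rate $\sum_i[K_i(\xi,\xi)+x\ell^{-(d+1)}n_{a,i}]$. We call a jump {\it spontaneous} if its label is calm just before it, and {\it induced} otherwise.

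Divide space-time into $M^{d+1}$ cubic cells of side $\ell$. A cell is {\it bad} if it contains a site that is rough at some time in the cell, or the label of a jump. On a good cell, and within two sites of it, the configuration has a constant sign $\sigma$. Good cells that touch have the same sign. A {\it contour} $Y$ is a connected component of the union of the closed bad cells, together with the signs of the adjacent good cells. Its number of cells is $|Y|$.

For $i$ in $Y$, the operator $K_i$ sees only sites of $Y$ and frozen sites of adjacent good cells. The sum over histories therefore factorizes:
\begin{equation}
Z_M=\sum_{\{Y\}}\ \prod_YW(Y)\prod_{\sigma=\pm}e^{-\omega_\sigma M_\sigma}.
\label{contour}
\end{equation}
The sum runs over families of nontouching contours with matching signs. Here $W(Y)$ is the total weight of the histories on $Y$, and $M_\sigma$ counts the good cells of sign $\sigma$. By (\ref{calm}),
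\begin{equation}
\omega_\sigma=x\,\delta_{\sigma,+}+O(\delta\ell^{d+1}),
\label{omega}
\end{equation}
where the last term is independent of $x$ and affine in $y$.

\medskip\noindent
{\bf Lemma 2.} {\it Given $\tau$, choose $\ell$ large enough and then $\delta$ small enough. For all large $M$, the weights $W(Y)$ are analytic in the domain ${\rm Re}\,x>-2$, $|y|<1$, and satisfy $|W(Y)|\le e^{-\tau|Y|}$ there.}
\medskip

\noindent{\it Proof.}
Put $\Lambda=(\ell/4)\ln(1+\kappa)$. To a history on $Y$ assign the quantities
\begin{equation}
\mathcal A_1=\Lambda N_{\rm sp}+N_{\rm ind}\ln(1+\kappa)+\frac\kappa2\int N_{\rm rough}\,ds,\qquad
\mathcal A_2=\frac\kappa2\int\sum_iQ_i\,ds ,
\end{equation}
where $N_{\rm sp}$, $N_{\rm ind}$ and $N_{\rm rough}$ count spontaneous jumps, induced jumps and rough sites.

We first show that $\mathcal A_1\ge3^{-(d+1)}\Lambda|Y|$. A bad cell contains a spontaneous jump or a rough point. In the second case follow that site backward in time. It can cease to be rough only at a jump whose label is at most four sites away in each direction. If that jump is spontaneous, stop. If it is induced, its label was rough just before, and we continue from the label. Stop also after $\ell/4$ induced jumps, or when a time $\ell$ has elapsed.

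This path stays in $Y$ and in the $3^{d+1}$ cells around the starting cell. However it ends, it contributes at least $\Lambda$ to $\mathcal A_1$. Each jump and each rough point is used by at most $3^{d+1}$ starting cells, which proves the claim.

Next fix the initial configuration and sum $|{\rm weight}|\,e^{\mathcal A_1+\mathcal A_2}$ over histories on $Y$. This sum is bounded by a time-ordered exponential of matrices with nonnegative off-diagonal entries. Sites that enter $Y$ at the start of a time layer do so with a prescribed sign. The column sums of these matrices are sums of contributions from the sites of $Y$. Since $n_{a,i}\le1+Q_i$, Eq.~(\ref{rough}) shows that a rough site contributes at most
\begin{equation}
\left(-\frac\kappa2+2\ell^{-(d+1)}\right)(1+Q_i)\le0
\end{equation}
for large $\ell$. By (\ref{calm}), a calm site contributes at most $C\delta(1+e^\Lambda)+2\ell^{-(d+1)}$. A matrix with nonnegative off-diagonal entries and column sums at most $v$ generates a semigroup with column sums at most $e^{vs}$. For small $\delta$ the sum over histories is therefore at most $e^{3|Y|}$.

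If $Y$ misses some time layer, there is no initial configuration to sum over. Otherwise start in a layer where $Y$ has at most $|Y|/M$ cells. The excess particle number $N_Y=\sum_j(n_j-1)$ on the contour is conserved, and $\mathcal A_2\ge\kappa L|N_Y|/2\ge N_Y$ for large $L$. The sum of $e^{-N_Y}$ over initial configurations is at most
\begin{equation}
\Big[\sum_{n\ge0}(n+1)e^{1-n}\Big]^{\ell^d|Y|/M}\le e^{|Y|}
\end{equation}
for large $M$. In both cases $|W(Y)|\le\exp[-(3^{-(d+1)}\Lambda-4)|Y|]$. The series converges uniformly, which gives analyticity. \hfill$\square$

\subsection{Stable phases}

We use the Pirogov-Sinai theorem for weights of arbitrary sign \cite{BI,BK}; see also Ref.~\cite{BBCK}. In the form needed here it reads as follows.

\begin{quote}
Let $Z_M$ have the form (\ref{contour}) in dimension $d+1\ge2$, with translation invariant real weights that depend smoothly on a real parameter. Suppose that, for all large $M$,
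\[
|\partial^k\omega_\sigma|\le C_0\quad(1\le k\le4),\qquad
|\partial^kW(Y)|\le(C_0|Y|)^ke^{-(\tau+\min_\sigma\omega_\sigma)|Y|}\quad(0\le k\le4).
\]
If $\tau\ge\tau_0(d,C_0,\eta)$, there are twice continuously differentiable functions $f_\pm$ with $|\partial^k(f_\sigma-\omega_\sigma)|\le\eta$ for $k=0,1,2$, such that $-\lim M^{-(d+1)}\ln Z_M=\min_\sigma f_\sigma$. They are constructed only from $\omega_\pm$ and the weights of finite contours in $\mathbb Z^{d+1}$, by a rule that treats the two signs alike.
\end{quote}

We may assume that $\eta$ is small, and we take $\delta$ so small that the last term in (\ref{omega}) is below $\eta$. For real $x>-1$ and $|y|<1/2$ we then have $\min_\sigma\omega_\sigma\le1$. Lemma 2 and Cauchy's estimates give the hypotheses, with an absolute constant $C_0$, for either $x$ or $y$ as the parameter. By (\ref{eZ}),
\begin{equation}
e=dEt^2+t^2\ell^{-(d+1)}\min(f_+,f_-).
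\label{ef}
\end{equation}
In this range $\epsilon\ge-Ct^2$, so $\mu$ lies in a slightly enlarged interval $I$, as Lemma 1 requires.

{\it Incompressibility.} The chemical potential enters $W(Y)$ only through the factor $\exp(\mu t^{-2}\int N_Y\,ds)$. A finite contour has $N_Y=0$ at all times. Hence $f_\pm$ do not depend on $\mu$, and $\rho=1$.

{\it Case {\rm (i)}.} Take $h=0$. The difference $f_+-f_-$ is within $4\eta$ of $x$, and its derivative is at least $1-2\eta$. It has exactly one zero $x_c$, and $|x_c|<1$. This gives (\ref{ec}) once $\ell^{-(d+1)}\le\eta$. By (\ref{ef}), $\rho_a=\partial_xf_+\ge1-\eta$ for $x<x_c$, and $\rho_a=\partial_xf_-\le\eta$ for $x>x_c$.

A matrix element of $K_i$ is proportional to $h$ if it changes the parity of $N_b$, and independent of $h$ otherwise. A finite contour starts and ends in the same constant configuration, so it contains an even number of parity-changing jumps. Thus $W(Y)$, $\omega_\pm$ and $f_\pm$ are even in $y$. Both $f_+$ and $f_-$ have zero derivative at $y=0$, and so $m=0$, including at $x=x_c$.

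This covers $x>-1$. For $x<1$ we exchange the names of the components, using
\begin{equation}
\epsilon n_a-\mu(n-1)=-\epsilon n_b-(\mu-\epsilon)(n-1)+\epsilon ,
\end{equation}
and choose $\ell$ and $\delta$ suitable for both orderings. This proves (i).

{\it Case {\rm (ii)}.} Parity exchanges $|+\rangle$ and $|-\rangle$. It multiplies the other basis vectors by signs, which cancel in a closed history. Hence $f_+=f_-$ at $h=0$. The bound on second derivatives gives
\begin{equation}
e(h)-e(0)\ge-mh-C'h^2/t^2,\qquad 0<h<\delta t^2/2,
\label{low}
\end{equation}
where $C'$ depends on the fixed $\ell$ and $\delta$, but not on $t$.

We compare this with a variational estimate. Fix $h/t^2$ and $\eta'>0$. Apply Lemma 1 at $h=0$ with a second, much smaller value of $\delta$. Gershgorin's theorem then gives $e(0)\ge(dE-\eta')t^2$ for small enough $t$ and $c_1$.

For an upper bound on $e(h)$, cut the lattice into open cubes of side $n$, and put each cube in its lowest state with $n^d$ atoms. Hopping between cubes has zero expectation in this product state. Within one cube, degenerate perturbation theory in a finite dimensional space gives the effective Hamiltonian $t^2\sum_\alpha(k_\alpha+E)-h\sum_iX_i$, up to boundary and detuning terms. Testing it on $|+\rangle^{\otimes n^d}$ yields
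\begin{equation}
e(h)\le dEt^2-m_0h+Ct^2/n+c_1t^2+o(t^2),
\end{equation}
where $o(t^2)$ refers to $t\to0$ at fixed $n$. Taking $n$ large, and then $t$ and $c_1$ small, we find $e(h)-e(0)\le-m_0h+2\eta't^2$. With (\ref{low}),
\begin{equation}
m\ge m_0-C'h/t^2-2\eta't^2/h .
\end{equation}
Choose first $h/t^2$ and then $\eta'$ so that each of the last two terms is at most $\eta/2$. This completes the proof of Theorem 1. \hfill$\square$

\subsection{Fast orbital tunneling}

The MS phase was predicted where the $b$ atoms are mobile and the $a$ atoms are not. We examine this region in the limit $J_b\to\infty$, at $h=0$. We keep fixed the chemical potentials measured from the band bottoms, $\nu_a=\mu-\epsilon+zJ_a$ and $\nu_b=\mu+zJ_b$. Then
\begin{equation}
H-\mu L^d=\sum_i\left(V_i-\nu_an_{a,i}-\nu_bn_{b,i}\right)+\sum_{\langle ij\rangle}\sum_{c=a,b}J_c\,(c_i-c_j)^\dagger(c_i-c_j).
\label{Hnu}
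\end{equation}
Let $p=\mu-e$ be the pressure, and let $p_a(\nu)$ be the exact pressure of the $a$ atoms alone. Put $\nu_*=\max(\nu_a,2zJ_a)$ and $\Gamma=\nu_*^2/(\nu_*-zJ_a)$.

\medskip\noindent
{\bf Theorem 2.} {\it For every $J_a>0$, as $J_b\to\infty$ and $D\to0$,
\begin{equation}
p\to\max_{r\ge0}\left[\nu_br-\frac{U_b}{2}r^2+p_a(\nu_a-U_{ab}r)\right].
\label{pinf}
\end{equation}
If $U_{ab}^2>2U_b\Gamma$, this limit equals $\max\{p_a(\nu_a),\,\max(\nu_b,0)^2/(2U_b)\}$. In that case the site average of $\langle n_an_b\rangle$ tends to zero. Unless the two pressures are equal, the density of the component with the lower pressure also tends to zero.}
\medskip

\noindent{\it Proof.}
The conversion term lies between $\pm|D|(a^{\dagger2}a^2+b^{\dagger2}b^2)$. The right side of (\ref{pinf}) is convex, and hence continuous, in $(U_a,U_b)$. It is therefore enough to treat $D=0$.

A uniform coherent state of $b$ atoms with density $r$, combined with the ground state of the $a$ atoms at chemical potential $\nu_a-U_{ab}r$, gives the lower bound on $p$. For the upper bound, drop the positive bond terms in (\ref{Hnu}) between cubes of side $n$. In a cube, only finitely many particle numbers can have negative energy, uniformly in $J_b$. As $J_b\to\infty$, the lowest energy thus converges to the lowest energy with all $b$ atoms in the constant mode.

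With $N_b=rn^d$ such atoms, the $b$ energy per site is $U_br(r-n^{-d})/2-\nu_br$, and the $a$ atoms see the chemical potential $\nu_a-U_{ab}r$. Their pressure in the cube converges to $p_a$ as $n\to\infty$. The convergence is uniform for $\nu\le\nu_a$, since these functions are convex and vanish for $\nu\le0$. This proves (\ref{pinf}).

The product of the single site states $\sqrt{1-q}\,|0\rangle+\sqrt q\,|1\rangle$ gives $p_a(\nu)\ge\max_{0\le q\le1}(\nu q-zJ_aq^2)$. It follows that $\nu^2\le\Gamma p_a(\nu)$ for $0<\nu\le\nu_a$. Convexity and $p_a(0)=0$ give $p_a'\ge p_a/\nu$, so $(\sqrt{p_a})'\ge1/(2\sqrt\Gamma)$ almost everywhere on that interval.

Let $s^2$ be the larger of the two pure pressures, and put $v=r\sqrt{U_b/2}$. The hypothesis implies
\begin{equation}
p_a(\nu_a-U_{ab}r)\le\max(s-v,0)^2,\qquad \nu_br-\frac{U_b}{2}r^2\le2sv-v^2 .
\end{equation}
The sum of the two bounds is at most $s^2$, and the pure phases attain this value.

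The limit is thus locally independent of $U_{ab}$. When the two pressures differ, it is also locally independent of the chemical potential of the component with the lower pressure. Since $p$ is convex in these parameters, its corresponding one-sided derivatives tend to zero. This proves the remaining statements. \hfill$\square$

\medskip
Consider the resonance at which the $b$ phase has unit density, so that $\nu_b=U_b$ and $p_a(\nu_a)=U_b/2$. For $U_b<U_a$ we have $\Gamma\to U_b/2$ as $J_a\to0$, and the hypothesis reduces to $U_{ab}>U_b$. In this limit the field again switches the gas from one component to the other, with no interval of mixed phase in between.

\section{Validity of the results}

Three points delimit what has been shown.

\subsection{Range of parameters}

The thresholds $t_1$ and $D_1$ do not depend on the size of the lattice, but we have not evaluated them numerically. Theorem 1 therefore does not certify a particular lattice depth. In part (ii), $t_1$ depends on $D$, and order is proved only in windows around $\epsilon_\pm$. We do not treat the whole interval between these fields, the boundary case $\Delta_0=0$ at weak conversion, or antiferromagnetic longitudinal exchange. We also take the two-orbital Hamiltonian as given. Its accuracy on anharmonic lattice sites is a separate question \cite{Piet,Piet2}.

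\subsection{Uniform superpositions and small clusters}

In the state $\cos\theta|a\rangle+\sin\theta|b\rangle$, repeated on every site, the superexchange energy per bond for $D\le0$ is
\begin{equation}
-t^2\left[w_a\cos^2\theta+w_b\sin^2\theta+2(\Delta+\gamma)\cos^2\theta\sin^2\theta\right].
\end{equation}
For $\Delta+\gamma<0$ the equal superposition at resonance is stationary, but it is a maximum of the energy as a function of $\theta$. Equal populations on a finite cluster do not establish the M phase either. At a first order transition one expects them to arise from a global superposition of the two polarized states. The approximate MS wave function in Ref.~\cite{Piet}, a sum of an $a$ insulator and a $b$ condensate, has this form. This reading of the cluster data is an interpretation, and the theorems do not rely on it.

\subsection{Superfluid phases}

Theorem 2 is a statement about a limit. It proves neither condensation nor a strict discontinuity at finite $J_b$. It also leaves room for the S phase. For mobile $a$ atoms $p_a(\nu)$ approaches $\max(\nu,0)^2/(2U_a)$, and (\ref{pinf}) then favors mixing in a range of chemical potentials under the usual condition $U_{ab}^2<U_aU_b$.

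\section{Conclusions and outlook}

We have located the threshold for the Mott insulator of superpositions in the two component Bose-Hubbard model with weak pair conversion. For $\Delta_0<0$ the resonance is a first order transition, at the shifted position (\ref{ec}), and there is no spontaneous coherence between the components at any field. For $\Delta_0>0$, with ferromagnetic longitudinal exchange, an arbitrarily weak conversion gives an insulator with broken parity and an order parameter at least of order $|D|^{1/2}$.

The chromium regime lies on the first order side. By the Cauchy-Schwarz inequality, $\Delta_0>0$ requires $2U_{ab}<U_a+U_b$, and for $J_a\ll J_b$ it requires approximately $2U_{ab}<U_b$. The M phase should therefore be sought with a reduced repulsion between the components. Two problems remain open here: proving order throughout the interval between $\epsilon_-$ and $\epsilon_+$, and following the first order line into the region where the orbital component is superfluid.

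\end{document}
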